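\documentclass[12pt]{article}

\usepackage{amsmath, amsfonts, amsthm}
\usepackage{natbib}
\usepackage{geometry}
\def\DE{{\mathrm{\scriptscriptstyle DE}}}
\def\IE{{\mathrm{\scriptscriptstyle IE}}}
\def\T{{\mathsf{T}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cov}{cov}
\allowdisplaybreaks[4]
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{\bf Identifying Direct and Indirect Treatment Effects with Semi-Competing Risks under Unmeasured Confounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
With semi-competing risks, a treatment may act on the terminal event directly or by changing the risk of the non-terminal event. Nonparametric decompositions of the total effect assume that the two events have no unmeasured common cause, which randomization does not guarantee. We allow an unmeasured confounder with any finite number of classes and with non-proportional, time-varying effects on the hazards, and we use no proxy, instrument or covariate. The main restriction is that the classes share the hazard ratio by which the non-terminal event changes the risk of the terminal event. Under a rank condition, we prove that natural direct and indirect effects are generically identified if one more restriction holds on an arbitrarily short time window. In a randomized trial, it is enough that this hazard ratio is constant on the window. Alternatively, it is enough that the classes share a non-null treatment hazard ratio for the non-terminal event on the window. The second result needs no randomization, so it also identifies the total effect in a confounded observational study. We show that neither the main restriction nor the window restriction can be dropped, that the restrictions are refutable, and that a minimum distance estimator is consistent. \par
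{\bf Keywords:} Frailty; Identifiability; Illness--death model; Latent class; Mediation.
\end{abstract}

\section{Introduction} \label{sec1}

In semi-competing risks data, a terminal event such as death ends the observation of a non-terminal event such as illness, while follow-up continues after the non-terminal event \citep{fine2001semi}. The two event times are usually dependent for two reasons. Illness changes the risk of death, and frail patients are prone to both events. Illness--death models describe the first source through transition hazards and the second through a frailty \citep{xu2010statistical}. Only the first source can carry a treatment effect from one event to the other.

\citet{huang2021causal} decomposed the treatment effect on the terminal event by controlling the prevalence of the non-terminal event. \citet{deng2024direct} controlled its hazard instead and defined the effects on the cumulative incidence scale. Separable effects lead to closely related formulas \citep{breum2024estimation}. All these approaches exclude unmeasured common causes of the two events, and so attribute the dependence that remains after covariate adjustment to an effect of illness. More recently, \citet{deng2026estimating} studied interventions on the observed hazards. Their estimands remain identified under latent heterogeneity, but they describe a hypothetical multi-state law rather than a change in a biological mechanism.

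The usual ways of allowing unmeasured confounding require a model for the frailty or additional data. \citet{nevo2022causal} and \citet{niu2026joint} use frailty or shared random effects models. \citet{dukes2023proximal} use proxies of the confounder. \citet{fulcher2019estimation} and \citet{sun2023semiparametric} combine no-interaction assumptions with heteroscedasticity of a mediator that is not an event time. The closest work to ours is the timing-of-events analysis of \citet{abbring2003nonparametric}, who showed that the times of two events can separate a causal effect from selection. Their single-spell result leaves the frailty distribution unspecified, but it relies on mixed proportional hazards and on variation in covariates. Without such structure there are two classical obstacles. First, nonparametric finite mixtures generally need three measurements per individual \citep{hall2003nonparametric, allman2009identifiability}, and semi-competing risks supply at most two. Second, a patient who dies without illness supplies only one, so the non-identifiability of dependent competing risks appears \citep{tsiatis1975nonidentifiability}.

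In this article, we overcome both obstacles for a confounder with an arbitrary finite number of classes. The class-specific hazards are unspecified functions of time, and the direct effect of treatment may differ freely between classes. We give two identification strategies. The first puts no restriction on how the treatment acts. The second allows the treatment itself to be confounded. Both identify the class proportions and every class-specific hazard, provided that the hazards are generic in a sense defined below. We then show that the restrictions cannot be dropped, that they have testable implications, and that the effects can be estimated consistently. We know of no earlier result that identifies these effects under non-proportional unmeasured confounding from the treatment and the two event times alone.

\section{Framework and notations} \label{sec:framework}

Let $Z\in\{0,1\}$ be the treatment, with $0<P(Z=1)<1$, and let $[0,\tau]$ be the study period. We call the non-terminal event illness and the terminal event death. Their times are $T_1$ and $T_2$, with $T_1=\infty$ if death comes first. Let $U\in\{1,\dots,K\}$ be an unmeasured baseline class. Write
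\[
\pi_k(z)=P(U=k\mid Z=z)>0, \qquad \pi_k=P(U=k).
\]
The study is \emph{randomized} if $\pi_k(0)=\pi_k(1)$ for all $k$. Following \citet{deng2024direct}, we consider the counterfactual process in which illness responds to treatment $z_1$ and death responds to treatment $z_2$.

\begin{assumption}[Latent sequential ignorability] \label{lat}
Given $U=k$, the counterfactual processes are independent of $Z$. The process under $(z_1,z_2)$ is a Markov illness--death process that starts in the healthy state, with hazard $\lambda_{*k}(t;z_1)$ of illness, $\lambda_{0k}(t;z_2)$ of death without illness and $\lambda_{1k}(t;z_2)$ of death after illness. These hazards are positive and continuous on $[0,\tau]$. The factual process is the one under $(Z,Z)$. The censoring time $C$ is independent of $(T_1,T_2)$ given $Z$, and $P(C>\tau\mid Z)>0$.
\end{assumption}

For $K=1$, this is the structure behind the hazard-controlling decomposition of \citet{deng2024direct}. We require it only within classes. Write $\Lambda$ for cumulative hazards. The counterfactual cumulative incidence of death is $F(t;z_1,z_2)=\sum_k\pi_kF_k(t;z_1,z_2)$, where
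\begin{align}
1-F_k(t;z_1,z_2)&=e^{-\Lambda_{*k}(t;z_1)-\Lambda_{0k}(t;z_2)} \nonumber\\
&\quad+\int_0^t e^{-\Lambda_{*k}(s;z_1)-\Lambda_{0k}(s;z_2)-\Lambda_{1k}(t;z_2)+\Lambda_{1k}(s;z_2)}\lambda_{*k}(s;z_1)\,ds. \label{Fk}
\end{align}
The natural direct and indirect effects are
\[
\Delta_{\DE}(t)=F(t;0,1)-F(t;0,0),\qquad \Delta_{\IE}(t)=F(t;1,1)-F(t;0,1).
\]

We now describe what is observed. Put
\[
p_k(t;z)=\pi_k(z)e^{-\Lambda_{*k}(t;z)-\Lambda_{0k}(t;z)},\quad S_k(t;z)=e^{-\Lambda_{1k}(t;z)},\quad \alpha_k=\lambda_{*k}p_k/S_k .
\]
For $0\le s\le t\le\tau$, the density of falling ill at $s$ and surviving beyond $t$ is
\begin{equation} \label{g}
g(s,t;z)=\sum_{k=1}^K\alpha_k(s;z)S_k(t;z).
\end{equation}
The law of the event history in arm $z$ is described by
\[
H(s,t;z)=P(T_1>s,T_2>t\mid Z=z)=\sum_{k=1}^Kp_k(t;z)+\int_s^tg(r,t;z)\,dr ,
\]
which is identified under independent censoring. A \emph{model} $\M$ is a choice of $K$, class proportions and hazards as in Assumption \ref{lat}. Two models are \emph{equivalent in arm $z$} if they give the same $H(\cdot,\cdot;z)$, and \emph{equivalent} if this holds in both arms.

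\begin{assumption}[No interaction between class and illness] \label{noint}
There is a function $\gamma(t;z)$ such that $\lambda_{0k}(t;z)=\gamma(t;z)\lambda_{1k}(t;z)$ for all $k$, $t$ and $z$.
\end{assumption}

Thus illness multiplies the hazard of death by $1/\gamma(t;z)$ in every class. This factor may depend freely on time and treatment. The assumption holds in shared frailty models, but it does not make the hazards of different classes proportional. It is vacuous if $K=1$.

\begin{assumption}[Rank] \label{rank}
For each $z$ and each $t\in(0,\tau)$, the functions $\alpha_1(\cdot;z),\dots,\alpha_K(\cdot;z)$ are linearly independent on $[0,t]$, and $S_1(\cdot;z),\dots,S_K(\cdot;z)$ are linearly independent on $[t,\tau]$.
\end{assumption}

Equivalently, the observable kernel $g$ has rank $K$ on every rectangle $[0,t]\times[t,\tau]$. Each class then leaves a trace both on the time of illness and on survival after illness, and $K$ is identified as this rank.

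\begin{remark}
Let $\delta_k=\lambda_{*k}(0;1)-\lambda_{*k}(0;0)$. Expanding the derivative of \eqref{Fk} as $t\to0$ gives
\begin{equation} \label{expand}
\Delta_{\IE}(t)=\frac{t^2}{2}\sum_k\pi_k\delta_k\{\lambda_{1k}(0;1)-\lambda_{0k}(0;1)\}+o(t^2).
\end{equation}
Suppose the study is randomized and illness has no effect on death, so that $\Delta_{\IE}\equiv0$. If $U$ is ignored, the prevalence-controlling and hazard-controlling decompositions both report an indirect effect of
\[
\frac{t^2}{2}\,E(\delta_U)\,\frac{\cov\{\lambda_{*U}(0;1),\lambda_{1U}(0;1)\}}{E\{\lambda_{*U}(0;1)\}}+o(t^2).
\]
Choosing between them therefore does not address confounding.
\end{remark}

\section{Natural direct and indirect effects} \label{sec:deie}

\subsection{Identification up to finitely many constants}

The factorization \eqref{g} determines $(S_1,\dots,S_K)$ only up to a constant invertible matrix. Given this matrix, Assumption \ref{noint} allocates deaths without illness to the classes through a differential equation, whose initial value is the vector of class proportions. Hence only finitely many constants remain unknown. A restriction that holds on a time interval imposes infinitely many equations on these constants. We will show that these equations have a unique solution unless the hazards vary over time in a special way.

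Throughout, $I\subseteq(0,\tau)$ is a specified open interval, which may be arbitrarily short, and $n=2K^2+4K+1$.

\begin{definition} \label{generic}
Let $X$ and $E$ be vectors of functions that together determine the hazards under consideration on $I$, with $E$ fixed and $n$ times continuously differentiable on $I$. A statement holds \emph{for generic $X$ given $E$} if there are a time $t_0\in I$ and a nonzero polynomial $\Pi$, depending only on $K$ and $E$, such that the statement holds whenever $X$ is $n$ times continuously differentiable near $t_0$ and
\[
\Pi\{X(t_0),X'(t_0),\dots,X^{(n)}(t_0)\}\ne0 .
\]
\end{definition}

This is one inequality at one time point. It holds on an open dense set of $n$ times continuously differentiable functions $X$. It also holds with probability one under any law for which these derivatives have a joint density. Assumption \ref{rank} is generic in a similar sense when the hazards are smooth near $0$ and $\tau$; see Appendix \ref{app:fact}. In the identification theorems, genericity and the rank condition are imposed only on the true model. The competing models need not be generic, smooth or close to the truth.

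\subsection{Strategy 1: A constant hazard ratio of the non-terminal event}

The first strategy uses one arm at a time.

\begin{assumption}[Locally constant effect of illness] \label{const}
For each $z$, $\gamma(t;z)$ equals a constant $\gamma_z$ for $t\in I$.
\end{assumption}

This is the assumption of a Cox model with illness as a time-dependent covariate and an unspecified baseline hazard for each class and arm. It is needed only on $I$.

\begin{theorem} \label{thm1}
Let $\M$ satisfy Assumptions \ref{lat}--\ref{const}, and fix $z$. The following holds for generic $\{\lambda_{*k}(\cdot;z),\lambda_{1k}(\cdot;z)\}_{k\le K}$ given $\gamma_z$. Let $\widetilde\M$ be any model with at most $K$ classes that satisfies Assumptions \ref{noint} and \ref{const} and is equivalent to $\M$ in arm $z$. Then $\widetilde\M$ has the same $\gamma_z$. If $\gamma_z\ne1$, it also has the same class proportions and the same hazards on $[0,\tau]$ in arm $z$, up to relabeling.

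Consequently, in a randomized trial with $\gamma_0\ne1$, $\gamma_1\ne1$ and distinct $\pi_1,\dots,\pi_K$, the functions $F(t;z_1,z_2)$, $\Delta_{\DE}(t)$ and $\Delta_{\IE}(t)$ are generically identified on $[0,\tau]$.
\end{theorem}

The proof is given in Appendix \ref{app:thm1}. The treatment may interact with the class in any way on all three transitions, and it may also have no effect on any of them. The distinct proportions serve only to match classes across arms. If $I=(0,\tau)$, the case $\gamma_1=1$ is covered as well. The value $\gamma_1$ is then identified, and it implies that $\Delta_{\IE}\equiv0$.

\subsection{Strategy 2: A common treatment effect on the non-terminal event}

In some applications the effect of illness changes throughout follow-up, or the treatment is not randomized. Both data examples of \citet{deng2024direct} are observational. For such studies we replace Assumption \ref{const} with the following.

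\begin{assumption}[Locally common effect on illness] \label{common}
There is a function $\theta(t)$ such that $\lambda_{*k}(t;1)=\theta(t)\lambda_{*k}(t;0)$ for all $k$ and all $t\in I$.
\end{assumption}

\begin{theorem} \label{thm2}
Let $\M$ satisfy Assumptions \ref{lat}--\ref{rank} and \ref{common}, with $\theta(t)\ne1$ on $I$. The study need not be randomized. The following holds for generic $\{\lambda_{*k}(\cdot;0)\}_{k\le K}$ given $\theta$ and the hazards of death. Every equivalent model with at most $K$ classes that satisfies Assumptions \ref{noint} and \ref{common} coincides with $\M$ up to relabeling. In particular, $F(t;z_1,z_2)$, $\Delta_{\DE}(t)$, $\Delta_{\IE}(t)$ and the total effect are identified on $[0,\tau]$.
\end{theorem}

The proof is given in Appendix \ref{app:thm2}. The condition $\theta\ne1$ resembles the relevance of an instrument. However, there is no exclusion restriction, and $Z$ may depend on $U$. Only the two links of the indirect path are restricted, and one of them only on $I$. For $K=1$, Assumptions \ref{noint} and \ref{common} are vacuous, so the model contains the nonparametric Markov model of \citet{deng2024direct}.

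\begin{remark}[Informative drop-out] \label{rem:drop}
Both theorems extend to drop-out that depends on $U$. Treat drop-out as a second terminal event, with positive continuous class-specific hazards that satisfy Assumption \ref{noint} with their own function $\gamma$. This holds, for example, if illness does not affect drop-out. Appendix \ref{app:drop} gives the details.
\end{remark}

\subsection{Necessity and testability of the restrictions}

The next result shows that neither kind of restriction can be omitted, even in a randomized trial with known $K$.

\begin{theorem} \label{thm3}
Let $\M$ be a randomized model with $K\ge2$ that satisfies Assumption \ref{noint}.
\begin{enumerate}
\item[(a)] Suppose that the $\lambda_{1k}(0;1)$ are not all equal and that $\sum_k\pi_k\delta_k\lambda_{1k}(0;1)\ne0$. Then some equivalent randomized model with $K$ classes satisfies Assumption \ref{noint} and has a different $\Delta_{\IE}$.
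\item[(b)] Suppose that the $\delta_k$ are not all equal, and let $t_1\in(0,\tau)$. Then some equivalent randomized model with $K$ classes has a different $\Delta_{\IE}$, has the same hazards as $\M$ on $[t_1,\tau]$, and satisfies Assumption \ref{common} on every interval on which $\M$ does.
\end{enumerate}
\end{theorem}

Part (a) says that a restriction such as Assumption \ref{const} or \ref{common} must be added to Assumption \ref{noint}. Part (b) says that Assumption \ref{noint} cannot be dropped even on a short initial interval. Although the restrictions concern an unmeasured variable, data can refute them.

\begin{theorem} \label{thm4}
Let $\M$ satisfy only Assumptions \ref{lat} and \ref{rank}, with $K\ge2$.
\begin{enumerate}
\item[(a)] For generic $\{\lambda_{0k}(\cdot;z)\}_{k\le K}$ given the other hazards in arm $z$, no model with at most $K$ classes that satisfies Assumptions \ref{noint} and \ref{const} is equivalent to $\M$ in arm $z$.
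\item[(b)] For generic $\{\lambda_{*k}(\cdot;0),\lambda_{*k}(\cdot;1)\}_{k\le K}$ given the hazards of death, no model with at most $K$ classes that satisfies Assumptions \ref{noint} and \ref{common} is equivalent to $\M$.
\end{enumerate}
\end{theorem}

Both theorems are proved in Appendix \ref{app:thm34}.

\subsection{Estimation}

Suppose that we observe $m$ independent individuals. As in \citet{lin1993simple}, let $\widehat H(s,t;z)$ be the proportion of arm $z$ with $T_1>s$ and $T_2\wedge C>t$, divided by the Kaplan--Meier estimator of $P(C>t\mid Z=z)$. Write $\|\cdot\|$ for the supremum over $z$ and $0\le s\le t\le\tau$.

Fix $L>1$. Let $\Theta_j$ be the set of models with $j$ classes whose class proportions are at least $1/L$, whose hazards are $L$-Lipschitz with values in $[1/L,L]$, and which obey the chosen strategy. For Strategy 1 this means randomization and Assumptions \ref{noint} and \ref{const}. For Strategy 2 it means Assumptions \ref{noint} and \ref{common}. Take $\epsilon_m\to0$ with $m^{1/2}\epsilon_m\to\infty$, and put
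\[
\mathcal C_j=\{\M'\in\Theta_j:\|H_{\M'}-\widehat H\|\le\epsilon_m\},\qquad \widehat K=\min\{j:\mathcal C_j\ne\emptyset\}.
\]
For a model $\M'$, let $\widehat F_{\M'}$ be computed from \eqref{Fk}, with $P(Z=1)$ replaced by the sample proportion.

\begin{theorem} \label{thm5}
Suppose that the true model $\M$ lies in $\Theta_K$. Then $P(\M\in\mathcal C_K)\to1$. If $\M$ also satisfies the conditions for identification of $F$ in Theorem \ref{thm1} or Theorem \ref{thm2}, according to the chosen strategy, then $P(\widehat K=K)\to1$ and
\[
\sup_{\M'\in\mathcal C_{\widehat K}}\ \sup_{t,z_1,z_2}\big|\widehat F_{\M'}(t;z_1,z_2)-F(t;z_1,z_2)\big|\to0\quad\text{in probability}.
\]
\end{theorem}

The proof is given in Appendix \ref{app:thm5}. Any member of $\mathcal C_{\widehat K}$, such as a minimizer of the distance, gives uniformly consistent estimators of $\Delta_{\DE}$ and $\Delta_{\IE}$. The coverage of $\mathcal C_K$ does not rely on genericity, which is used only to show that the set shrinks.

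\section{Discussion} \label{sec:discussion}

This article shows that the joint law of the two event times can separate an effect of illness on death from selection by an unmeasured class. The information comes from the dependence of survival after illness on the time of illness. An analysis that assumes the observed process is Markov discards this dependence. Under our assumptions, it reveals the number of classes and, together with a local restriction, their hazards. Applied to a single arm, Theorem \ref{thm1} is also a timing-of-events result that needs neither covariates nor proportional frailty.

Several assumptions remain. The cross-world structure of Assumption \ref{lat} is still required within classes. The confounder must take finitely many values, and we make no claim for a continuous frailty. The data cannot verify that the number of classes does not exceed the rank of $g$. For example, take constant hazards $\lambda_{*k}=v_ka_z$, $\lambda_{0k}=v_kb_z$ and $\lambda_{1k}=v_k(a_z+b_z)$ with distinct $v_k$. Then each $\alpha_k$ is constant, $g$ has rank one, and the model is equivalent to a model with one class. In a randomized trial with $a_0\ne a_1$, the two models have different indirect effects by \eqref{expand}. Some condition that excludes such coincidences is therefore unavoidable.

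Our genericity condition is sufficient, and we have not tried to minimize the order $n$. It does not settle identification within low-dimensional families such as Weibull hazards. We also give no convergence rate. Few patients are ill early in follow-up, so the early class-specific hazards are likely to be hard to estimate, especially for large $K$. Optimal rates and efficient computation are left open.

\newpage

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
\section*{Appendix}
\end{center}

\section{Proof of Theorem \ref{thm1}} \label{app:thm1}

Within a fixed arm, let $a,b,c,p,S,\alpha$ be the column vectors with components $\lambda_{*k},\lambda_{0k},\lambda_{1k},p_k,S_k,\alpha_k$. The symbol $\circ$ denotes the componentwise product, and a tilde marks quantities of the competing model $\widetilde\M$.

\subsection{Equivalent models} \label{app:fact}

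\begin{lemma} \label{lem:fact}
Let $\M$ satisfy Assumption \ref{rank}. Let $\widetilde\M$ have at most $K$ classes and be equivalent to $\M$ in the given arm. Then $\widetilde\M$ has $K$ classes, and there is a constant invertible matrix $M$ such that $W=\diag(\tilde S)^{-1}M\diag(S)$ satisfies, on $[0,\tau]$,
\begin{gather}
W\one=\one,\qquad \tilde c=Wc,\qquad W'=\diag(\tilde c)W-W\diag(c), \label{W}\\
a\circ p=W^\T(\tilde a\circ\tilde p),\qquad \one^\T\tilde p=\one^\T p,\qquad \tilde b^\T\tilde p=b^\T p. \label{flows}
\end{gather}
If every row of $W(t)$ has exactly one nonzero entry at some time $t$, then $W$ is a constant permutation matrix.
\end{lemma}

\begin{proof}
Equivalence gives $\alpha(s)^\T S(t)=\tilde\alpha(s)^\T\tilde S(t)$ for $s\le t$. Fix $t_1\in(0,\tau)$. On $[0,t_1]\times[t_1,\tau]$ the left side has rank $K$. Hence $\widetilde\M$ has $K$ classes, the components of $\tilde\alpha$ are linearly independent on $[0,t_1]$, and those of $\tilde S$ are linearly independent on $[t_1,\tau]$.

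Choose $K$ times $s\le t_1$ at which the vectors $\tilde\alpha(s)$ form a basis. Solving for $\tilde S(t)$ gives $\tilde S=MS$ on $[t_1,\tau]$ for a constant matrix $M$, which must be invertible. Then $(\alpha-M^\T\tilde\alpha)(s)^\T S(t)=0$ for $s\le t_1\le t$, so $\alpha=M^\T\tilde\alpha$ on $[0,t_1]$.

For $0<t<t_1$, we have $\tilde\alpha(s)^\T\{\tilde S(t)-MS(t)\}=0$ for all $s\le t$. For $t_1<s<\tau$, we have $(\alpha-M^\T\tilde\alpha)(s)^\T S(t)=0$ for all $t\ge s$. By Assumption \ref{rank} and continuity, $\tilde S=MS$ and $\alpha=M^\T\tilde\alpha$ on all of $[0,\tau]$.

The identity $\tilde S=MS$ and its derivative give the first two parts of \eqref{W}. Differentiating $W_{kj}=M_{kj}S_j/\tilde S_k$ gives the third. Multiplying $\alpha=M^\T\tilde\alpha$ by $\diag(S)$ gives the first part of \eqref{flows}. The other two parts hold because $\one^\T p=H(t,t)$ and $b^\T p=-dH(t,t)/dt-g(t,t)$.

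Finally, $W(t)$ is invertible, has the same zero pattern as $M$ at all times, and has row sums one. This proves the last claim.
\end{proof}

If $\widetilde\M$ satisfies Assumption \ref{noint}, Lemma \ref{lem:fact} yields
\begin{equation} \label{ptilde}
\tilde p'=-W^{-\T}(a\circ p)-\tilde\gamma\,(Wc)\circ\tilde p,\qquad \tilde\gamma=\frac{b^\T p}{(Wc)^\T\tilde p}.
\end{equation}

\begin{lemma} \label{lem:prop}
In Lemma \ref{lem:fact}, suppose that both models satisfy Assumption \ref{noint}, that $W$ is the identity, and that $\tilde p(t_0)=p(t_0)$ for some $t_0$. Then the two models coincide in the given arm.
\end{lemma}

\begin{proof}
Both $p$ and $\tilde p$ are positive solutions on $[0,\tau]$ of
\begin{equation} \label{ode}
y'=-a\circ p-\frac{b^\T p}{c^\T y}\,c\circ y .
\end{equation}
The right side is continuous and locally Lipschitz in $y$ on the positive orthant, so $\tilde p=p$ on $[0,\tau]$. The class proportions agree because they equal $p(0)$. The hazards agree by \eqref{W}--\eqref{ptilde}.
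\end{proof}

We also verify that Assumption \ref{rank} is generic when the hazards are smooth near the endpoints. It holds if the Wronskian of $\alpha$ at $0$ and the Wronskian of $S$ at $\tau$ are nonzero. Now $\alpha_k^{(h)}(0)$ equals $p_k(0)a_k^{(h)}(0)$ plus a polynomial in lower derivatives of $a_k$ and in derivatives of $b_k$ and $c_k$. So the first Wronskian is a nonzero polynomial in the derivatives of $a$ at $0$. Similarly, $S_k^{(h)}/S_k$ equals $-c_k^{(h-1)}$ plus a polynomial in lower derivatives of $c_k$. So the second Wronskian, divided by $\prod_kS_k(\tau)$, is a nonzero polynomial in the derivatives of $c$ at $\tau$.

\subsection{Treating the current hazards as free variables}

The next lemma is the main tool. Consider a finite-dimensional state driven by a generic input. If an identity between the state and the input holds along one trajectory, then it remains true when the current value of the input is replaced by any other value. Differentiating and counting dimensions is familiar from the identifiability theory of differential equations \citep{ljung1994global, sontag2002differential}. Here the inputs are the unknown hazards, and the conclusion must hold for all states simultaneously.

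\begin{lemma} \label{lem:free}
Let $d<n$. Let $\Phi(\xi,x,e)$ be an $\R^d$-valued function of $\xi\in\R^d$, $x\in\R^r$ and a real vector $e$, and let $\mathcal R$ be a finite set of real functions $R(\xi,x,e)$. Suppose that all these functions are polynomials in $x$ whose coefficients are rational in $(\xi,e)$, with common denominator $Q(\xi,e)$. Let $E$ be $n$ times continuously differentiable on $I$.

Then, for generic $X$ given $E$, there is an open interval $J\subseteq I$ with the following property. Let $\Xi$ be any solution of $\Xi'=\Phi(\Xi,X,E)$ on $J$ with $Q(\Xi,E)\ne0$, and let $R\in\mathcal R$. If $R\{\Xi(t),X(t),E(t)\}=0$ for all $t\in J$, then
\[
R\{\Xi(t),x,E(t)\}=0\qquad\text{for all } t\in J \text{ and all } x\in\R^r .
\]
\end{lemma}

\begin{proof}
Enlarge $\mathcal R$ so that it is closed under the partial derivatives $\partial_j=\partial/\partial x_j$. It remains finite. Write $\mathbf x=(x,x^{(1)},\dots,x^{(n)})\in\R^{r(n+1)}$, and define $\mathbf e$ likewise. For $R\in\mathcal R$ and $1\le i\le n$, let $R_i(\xi,\mathbf x,\mathbf e)$ be the $i$th total time derivative of $R$, computed with $\xi'=\Phi$. It is rational, with denominator a power of $Q$. By induction,
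\begin{equation} \label{top}
R_i=\sum_{j=1}^r\partial_jR(\xi,x,e)\,x_j^{(i)}+\big\{\text{a function of }\xi,\ \mathbf e\text{ and }x,\dots,x^{(i-1)}\big\}.
\end{equation}

Let $\mathcal B$ be the set of $(\mathbf x,\mathbf e)$ for which there exist $R\in\mathcal R$, $j\le r$ and $\xi\in\R^d$ with
\[
Q(\xi,e)\ne0,\qquad \partial_jR(\xi,x,e)\ne0,\qquad R_1=\dots=R_n=0 .
\]
Fix $\mathbf e$, $R$ and $j$. By \eqref{top}, these equations successively express $x_j^{(1)},\dots,x_j^{(n)}$ as smooth functions of $\xi$ and of the other $r(n+1)-n$ coordinates of $\mathbf x$. The admissible $\mathbf x$ therefore lie in a smooth image of an open subset of $\R^{r(n+1)-n+d}$. Since $d<n$, this image is a null set. Hence every section $\{\mathbf x:(\mathbf x,\mathbf e)\in\mathcal B\}$ has empty interior.

By the Tarski--Seidenberg theorem, a projection of a semialgebraic set is semialgebraic \citep[Chapter 2]{bochnak1998real}. Thus $\mathcal B$ is a finite union of sets $\{f=0,h_1>0,\dots,h_l>0\}$, where $f$ and the $h$'s are polynomials. Let $\mathcal P$ be the finite list of the polynomials $f$. If $(\mathbf x,\mathbf e)$ lies in one of these sets, then $f(\cdot,\mathbf e)$ is not the zero polynomial, because otherwise the section at $\mathbf e$ would contain a nonempty open set. So every $(\mathbf x,\mathbf e)\in\mathcal B$ satisfies
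\begin{equation} \label{bad}
f(\mathbf x,\mathbf e)=0\quad\text{and}\quad f(\cdot,\mathbf e)\not\equiv0\qquad\text{for some } f\in\mathcal P .
\end{equation}

Let $\mathbf x(t)$ and $\mathbf e(t)$ collect the derivatives of $X$ and $E$ at $t$. For $f\in\mathcal P$, the set $O_f=\{t\in I:f(\cdot,\mathbf e(t))\not\equiv0\}$ is open, so its boundary is nowhere dense. Choose $t_0\in I$ outside all these boundaries, and set
\[
\Pi=\prod_{f\in\mathcal P:\ t_0\in O_f}f(\cdot,\mathbf e(t_0)).
\]
This is a nonzero polynomial. Suppose that $\Pi\{\mathbf x(t_0)\}\ne0$. By continuity, there is an open interval $J\ni t_0$ on which each $f\in\mathcal P$ satisfies either $f(\cdot,\mathbf e(t))\equiv0$ throughout or $f(\mathbf x(t),\mathbf e(t))\ne0$ throughout. By \eqref{bad}, $(\mathbf x(t),\mathbf e(t))\notin\mathcal B$ for $t\in J$.

Now suppose that $R\in\mathcal R$ vanishes along a solution $\Xi$ on $J$. The differential equation makes $\Xi$ at least $n$ times continuously differentiable, so $R_1,\dots,R_n$ vanish along it too. By the definition of $\mathcal B$, every $\partial_jR$ vanishes along it on $J$. Since $\partial_jR\in\mathcal R$, we can repeat this argument. For each $t\in J$, all partial derivatives of the polynomial $R\{\Xi(t),\cdot,E(t)\}$ therefore vanish at $X(t)$, and the polynomial is zero.
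\end{proof}

In each application below, $\mathcal R$ consists of the components of the finitely many identities to which the lemma is applied, for all choices of their indices. It does not depend on the competing model.

\subsection{Identification}

Write $\gamma=\gamma_z$, and let $\tilde\gamma$ be the corresponding constant of $\widetilde\M$. Take $X=(a,c)$, $E=\gamma$ and $\Xi=(p,\tilde p,W,\tilde\gamma)$, so that $d=K^2+2K+1<n$. On $I$, the state solves the system formed by $p'=-(a+\gamma c)\circ p$, by $\tilde\gamma'=0$, and by the differential equations in \eqref{W} and \eqref{ptilde}. This system is polynomial in $X$, with denominator $\det W$. Let $J$ be the interval given by Lemma \ref{lem:free}.

\emph{Step 1.} The last identity in \eqref{flows} reads $\gamma c^\T p=\tilde\gamma(Wc)^\T\tilde p$. By Lemma \ref{lem:free}, it holds with $c$ replaced by an arbitrary vector. Hence $\gamma p=\tilde\gamma W^\T\tilde p$ on $J$. Sum the components and use $W\one=\one$ and $\one^\T\tilde p=\one^\T p$. This gives $\tilde\gamma=\gamma$, which is the first assertion, and
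\begin{equation} \label{step1}
W^\T\tilde p=p\qquad\text{on } J.
\end{equation}

\emph{Step 2.} Assume now that $\gamma\ne1$. By \eqref{W}, \eqref{ptilde} and \eqref{step1},
\[
(W^\T\tilde p)'=(1-\gamma)W^\T(\tilde c\circ\tilde p)-c\circ p-a\circ p .
\]
This equals $p'=-a\circ p-\gamma c\circ p$. Cancelling $1-\gamma$ gives $W^\T\diag(\tilde p)Wc=\diag(p)c$ on $J$. By Lemma \ref{lem:free},
\begin{equation} \label{step2}
W^\T\diag(\tilde p)W=\diag(p)\qquad\text{on } J.
\end{equation}

\emph{Step 3.} Differentiating \eqref{step2} and using it again gives
\[
W^\T\diag\big\{W^{-\T}(a\circ p)-(2-\gamma)(Wc)\circ\tilde p\big\}W=\diag\big\{a\circ p-(2-\gamma)c\circ p\big\}
\]
on $J$. By Lemma \ref{lem:free}, we may set $c=0$ and let $a$ be arbitrary. Since $p$ is positive,
\[
W^\T\diag(W^{-\T}v)W=\diag(v)\qquad\text{for all } v\in\R^K .
\]
Let $w_k$ be the $k$th row of $W$, written as a column, and take $v=w_k$. Then $W^{-\T}v$ is the $k$th unit vector, so $w_kw_k^\T=\diag(w_k)$. Thus $w_k$ has exactly one nonzero entry.

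By Lemma \ref{lem:fact}, $W$ is a constant permutation matrix. Relabel the classes of $\widetilde\M$ so that it is the identity. Then \eqref{step1} gives $\tilde p=p$ on $J$, and Lemma \ref{lem:prop} shows that the models coincide in arm $z$.

\emph{Step 4.} In a randomized trial, the competing model is also randomized. Applying the above to each arm gives permutations $\sigma_0$ and $\sigma_1$ with $\tilde\pi_k=\pi_{\sigma_0(k)}=\pi_{\sigma_1(k)}$. Distinct proportions force $\sigma_0=\sigma_1$. The models then coincide, and \eqref{Fk} identifies $F$. \qed

\section{Proof of Theorem \ref{thm2}} \label{app:thm2}

An argument in parentheses now denotes the arm. Apply Lemma \ref{lem:fact} in both arms. For $K=1$ the result is immediate, so let $K\ge2$.

Take $X=a(0)$, so that $a(1)=\theta X$ on $I$. Let $E$ consist of $\theta$, $b(0)$, $b(1)$, $c(0)$ and $c(1)$, and let $\Xi=\{p(z),\tilde p(z),W(z)\}_{z=0,1}$. Then $d=2K^2+4K<n$. The state solves $p'=-(a+b)\circ p$, \eqref{W} and \eqref{ptilde} in each arm, with $\tilde\gamma$ replaced by its expression in \eqref{ptilde}. The system is affine in $X$. The denominators that occur here and below are products of $\det W$, $(Wc)^\T\tilde p$ and the $\tilde p_k$, none of which vanishes. Let $J$ be the interval given by Lemma \ref{lem:free}.

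Define the linear forms
\[
L_{kz}(x)=\sum_{j=1}^K\ell_{kj}(z)x_j,\qquad \ell_{kj}=(W^{-\T})_{kj}\,\frac{p_j}{\tilde p_k}=(M^{-\T})_{kj}\,\frac{\tilde S_k\,p_j}{S_j\,\tilde p_k}.
\]
For each $z$ and $t$, the forms $L_{1z},\dots,L_{Kz}$ are linearly independent. By \eqref{flows},
\[
\tilde a_k(0)=L_{k0}(X),\qquad \tilde a_k(1)=\theta L_{k1}(X).
\]

\emph{Step 1.} Assumption \ref{common} for $\widetilde\M$ gives $L_{k1}(X)L_{l0}(X)=L_{l1}(X)L_{k0}(X)$ on $I$ for all $k$ and $l$. By Lemma \ref{lem:free}, $L_{k1}L_{l0}=L_{l1}L_{k0}$ as polynomials at each $t\in J$. For $l\ne k$, the irreducible polynomial $L_{k0}$ does not divide $L_{l0}$, so it divides $L_{k1}$. Thus $L_{k1}=\kappa_kL_{k0}$ for a nonzero scalar $\kappa_k$. Substituting back shows that $\kappa_k$ does not depend on $k$. Therefore
\begin{equation} \label{kappa}
\ell_{kj}(1)=\kappa\,\ell_{kj}(0)\qquad\text{on } J,\text{ for all } k \text{ and } j,
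\end{equation}
where $\kappa$ is a nonvanishing function of time. In particular, $M^{-\T}$ has the same zero pattern in both arms. Call the pair $(k,j)$ \emph{active} if the corresponding entry is nonzero. Every $k$ belongs to some active pair.

\emph{Step 2.} For an active pair, in either arm,
\[
(\log|\ell_{kj}|)'=\tilde a_k-a_j+(c_j-b_j)-(\tilde c_k-\tilde b_k).
\]
Taking logarithmic derivatives in \eqref{kappa} therefore gives
\[
\kappa'/\kappa=(\theta L_{k1}-L_{k0})(X)-(\theta-1)X_j+\eta_{kj},
\]
where $\eta_{kj}$ is a rational function of $(\Xi,E)$ that does not involve $X$. For two active pairs $(k,j)$ and $(l,i)$, subtraction yields
\[
(\theta L_{k1}-L_{k0})(X)-(\theta L_{l1}-L_{l0})(X)-(\theta-1)(X_j-X_i)+\eta_{kj}-\eta_{li}=0
\]
on $J$. Apply Lemma \ref{lem:free} to this identity, take the part that is linear in $x$, and use \eqref{kappa}. We obtain
\begin{equation} \label{key}
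(\kappa\theta-1)(L_{k0}-L_{l0})(x)=(\theta-1)(x_j-x_i)\qquad\text{for all } x\in\R^K .
\end{equation}

\emph{Step 3.} Take $l=k$ in \eqref{key}. Since $\theta\ne1$, we get $i=j$. Each row of $M^{-\T}$ thus has exactly one nonzero entry, in the same position in both arms. The matrix $M$ then has the same zero pattern as $M^{-\T}$. By Lemma \ref{lem:fact}, $W(0)$ and $W(1)$ are the same permutation matrix. After one relabeling, both are the identity and $L_{kz}(x)=x_kp_k(z)/\tilde p_k(z)$.

Now take $j=k$ and $i=l\ne k$ in \eqref{key}, and compare the coefficients of $x_k$. This gives
\[
(\kappa\theta-1)\,p_k(0)/\tilde p_k(0)=\theta-1\ne0\qquad\text{for every } k .
\]
So $p_k(0)/\tilde p_k(0)$ does not depend on $k$. It equals one because $\one^\T\tilde p=\one^\T p$. Hence $\kappa=1$, and \eqref{kappa} gives $\tilde p(1)=p(1)$ on $J$ as well.

By Lemma \ref{lem:prop}, the models coincide in both arms on $[0,\tau]$. Finally, $\pi_k=\sum_zP(Z=z)\pi_k(z)$, so \eqref{Fk} identifies $F$. \qed

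\section{Proofs of Theorems \ref{thm3} and \ref{thm4}} \label{app:thm34}

\subsection{Proof of Theorem \ref{thm3}}

Suppose that, in each arm, $\tilde p$ is positive and continuously differentiable with $\one^\T\tilde p=\one^\T p$. Define
\begin{equation} \label{construct}
\tilde\pi_k(z)=\tilde p_k(0;z),\qquad \tilde c=c,\qquad \tilde a_k=a_kp_k/\tilde p_k,\qquad \tilde b_k=-(\log\tilde p_k)'-\tilde a_k .
\end{equation}
If $\tilde b$ is positive, this is a model with $\tilde\alpha=\alpha$ and $\tilde S=S$, so it is equivalent to $\M$. We choose $\tilde p$ in two ways and compare the coefficients of $t^2/2$ in \eqref{expand}.

(a) Put $c_k^0=\lambda_{1k}(0;1)$. Choose a probability vector $\tilde\pi$ close to $\pi$ with $\sum_k\tilde\pi_kc_k^0\ne\sum_k\pi_kc_k^0$. In each arm, let $\tilde p$ solve \eqref{ode} with initial value $\tilde\pi$. By continuous dependence on the initial value, $\tilde p$ exists and is positive on $[0,\tau]$. Summing \eqref{ode} shows that $\one^\T\tilde p=\one^\T p$. Moreover, $\tilde b=\tilde\gamma c$ with $\tilde\gamma=b^\T p/c^\T\tilde p>0$, so Assumption \ref{noint} holds.

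Since $\tilde\pi_k\tilde\delta_k=\pi_k\delta_k$, the coefficient in \eqref{expand} is $\{1-\tilde\gamma(0;1)\}\sum_k\pi_k\delta_kc_k^0$. It differs from that of $\M$, because
\[
\tilde\gamma(0;1)=\gamma(0;1)\,\frac{\sum_k\pi_kc_k^0}{\sum_k\tilde\pi_kc_k^0}\ne\gamma(0;1).
\]

(b) Choose $v\in\R^K$ with $\sum_k\pi_kv_k=0$ and $\sum_k\pi_k\delta_kv_k\ne0$. Let $\omega$ be continuously differentiable, with $\omega(0)=0$, $\omega'(0)=1$ and $\omega=0$ on $[t_1,\tau]$. Set
\[
\tilde p_k(t;z)=\frac{p_k(t;z)e^{v_k\omega(t)}}{N(t;z)},\qquad N(t;z)=\frac{\sum_jp_j(t;z)e^{v_j\omega(t)}}{\sum_jp_j(t;z)} .
\]
After scaling $v$ down, $\tilde b$ in \eqref{construct} is positive. The class proportions are unchanged, and so are the hazards on $[t_1,\tau]$. The ratio $\lambda_{*k}(t;1)/\lambda_{*k}(t;0)$ is multiplied by $N(t;1)/N(t;0)$, which does not depend on $k$. Assumption \ref{common} is therefore preserved.

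At time zero, $N=1$ and $N'=0$, so $\tilde a_k=a_k$ and $\tilde b_k=b_k-v_k$. The coefficient in \eqref{expand} changes by $\sum_k\pi_k\delta_kv_k\ne0$. \qed

\subsection{Proof of Theorem \ref{thm4}}

Suppose that such a model $\widetilde\M$ exists. Lemma \ref{lem:fact} and equation \eqref{ptilde} apply, since neither uses Assumption \ref{noint} for $\M$.

(a) Use the state $(p,\tilde p,W,\tilde\gamma)$ with $p'=-(a+b)\circ p$, and take $X=b$ and $E=(a,c)$. On $I$ we have $b^\T p=\tilde\gamma(Wc)^\T\tilde p$. By Lemma \ref{lem:free}, this holds with $b$ replaced by an arbitrary vector. Thus $p=0$, a contradiction.

(b) Use the state and the linear forms of Appendix \ref{app:thm2}. Take $X=\{a(0),a(1)\}$, and let $E$ be the hazards of death. Then $\tilde a_k(z)=L_{kz}\{a(z)\}$. Assumption \ref{common} for $\widetilde\M$ and Lemma \ref{lem:free} give
\[
L_{11}(y)L_{20}(x)=L_{21}(y)L_{10}(x)\qquad\text{for all } x,y\in\R^K .
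\]
Choosing $x$ with $L_{20}(x)\ne0$ makes $L_{11}$ a multiple of $L_{21}$. This contradicts their linear independence. \qed

\section{Proof of Theorem \ref{thm5}} \label{app:thm5}

The numerator of $\widehat H$ is an empirical distribution function over a Vapnik--Chervonenkis class. The Kaplan--Meier estimator is uniformly $m^{1/2}$-consistent on $[0,\tau]$, because $P(T_2\wedge C>\tau\mid Z)>0$. Hence $\|\widehat H-H\|=O_p(m^{-1/2})$, and the event $\mathcal E_m=\{\|\widehat H-H\|\le\epsilon_m\}$ has probability tending to one. On this event $\M\in\mathcal C_K$, which proves the first claim.

Each $\Theta_j$ is compact in the uniform topology. This follows from the Arzel\`a--Ascoli theorem, since randomization and Assumptions \ref{noint}, \ref{const} and \ref{common} are preserved under uniform limits of hazards bounded below. The map $\M'\mapsto H_{\M'}$ is continuous. By Theorem \ref{thm1} or \ref{thm2}, the only models in $\Theta_1\cup\dots\cup\Theta_K$ with $H_{\M'}=H$ are the relabelings of $\M$.

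Let $\mathcal N$ be any open neighborhood of these relabelings in $\Theta_K$. By compactness, $\|H_{\M'}-H\|$ is bounded away from zero on $(\Theta_1\cup\dots\cup\Theta_K)\setminus\mathcal N$. On $\mathcal E_m$, every $\M'\in\mathcal C_j$ satisfies $\|H_{\M'}-H\|\le2\epsilon_m$. So, for large $m$, on $\mathcal E_m$ we have $\widehat K=K$ and $\mathcal C_K\subseteq\mathcal N$.

By \eqref{Fk}, $F$ is invariant under relabeling and depends continuously on the model and on $P(Z=1)$, uniformly in $t$. The result follows. \qed

\section{Informative drop-out} \label{app:drop}

Let $b^\dagger$ and $c^\dagger$ be the vectors of drop-out hazards before and after illness, with $b^\dagger=\gamma^\dagger c^\dagger$ in both models. Define $p$, $S$ and $\alpha$ from the total exit hazards $b+b^\dagger$ and $c+c^\dagger$, and impose Assumption \ref{rank} on them. Assumption \ref{const} still refers to death only. Equivalence now includes the type of exit. The drop-out hazards are added to the fixed functions $E$.

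The factorization in Lemma \ref{lem:fact} is unchanged. The density of illness at $s$ followed by death at $t$ is $\alpha(s)^\T(c\circ S)(t)$, and the analogous formula holds for drop-out. Linear independence of the $\alpha_k$ on $[0,t]$ gives $\tilde c=Wc$ and $\tilde c^\dagger=Wc^\dagger$. The densities of the two types of exit without illness give $\tilde b^\T\tilde p=b^\T p$ and $\tilde b^{\dagger\T}\tilde p=b^{\dagger\T}p$.

The differential equations for $p$, $\tilde p$ and $W$ therefore each gain one drop-out term of the same form as the death term. This term is rational in $(\Xi,E)$ and does not involve $X$. The dimension of the state is unchanged, and Lemma \ref{lem:prop} still holds.

In Steps 2 and 3 of the proof of Theorem \ref{thm1}, and in Step 2 of the proof of Theorem \ref{thm2}, the new terms enter only the parts of the identities that are free of $X$. The conclusions of those steps come from the parts that are linear in $X$, so they are unaffected. All class proportions and hazards are thus identified as before. Formula \eqref{Fk}, evaluated at the illness and death hazards, gives the counterfactual cumulative incidences.

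\end{document}
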